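\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\restated}{}
\newtheorem*{innerrestate}{Theorem~\restated}
\newenvironment{restate}[1]
 {\renewcommand{\restated}{\ref{#1}}\begin{innerrestate}}
 {\end{innerrestate}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bdy}{\partial}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\MCG}{\mathcal{MCG}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Front}{Front}
\DeclareMathOperator{\Promote}{Promote}

\begin{document}

\title{Quasi-linear-time word and membership problems}
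\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the membership problem for the handlebody subgroup of the
mapping class group in quasi-linear time. The algorithm performs disk
surgery while consulting a tower of small compression bodies, which
approximate the handlebody much as leading digits approximate an
integer. We also solve the word problem for free-by-cyclic groups in
quasi-linear time, and the word problem for automorphism groups of free
groups in quasi-quadratic time. These results sharpen three
polynomial-time theorems of Schleimer.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a curve on the boundary of a handlebody bounds a disk
resembles computing a greatest common divisor. The curve is described
by a few $n$-bit integers, and a well-chosen surgery halves its
intersection with a given disk. The euclidean algorithm can be run in
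nearly linear time because its next steps depend only on leading
digits. Surgery is more troublesome: to choose the next step we must
know which of several curves bound disks, and this is the question we
began with. We will see that a small compression body inside the
handlebody can serve as the leading digits. When it fails to supply the
next step it is enlarged, and that can happen only boundedly often.

Schleimer~\cite{Schleimer} used compressed words to solve three problems
in polynomial time: membership in the handlebody group, and the word
problems for free-by-cyclic groups and for $\Aut(F_m)$. Later work has
widened the scope of the method, for example to hyperbolic
groups~\cite{HLS} and to compression bodies of variable
genus~\cite{CLMP}; see~\cite{Kapovich} for a recent account. I know of
no earlier subquadratic algorithm for the general case of any of the
three problems. The work closest to this paper is that of Bell and
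Schleimer~\cite{BellSchleimer}. Building on Dynnikov~\cite{Dynnikov},
they solve the word problem in the mapping class group in time
$O(n\log^3 n)$. Their algorithm computes intersection numbers of curves,
but does not tell which curves bound disks.

Write $\tO(t)$ for $O(t\log^c t)$. Here the genus, or the group, is
fixed and the constants, including $c$, may depend on it. We call
$\tO(n)$ {\em quasi-linear} and $\tO(n^2)$ {\em quasi-quadratic}. Let
$V$ be a handlebody with boundary $S$. Our main result is:

\begin{restate}{Thm:Handlebody}
Membership in $\MCG(V)$, for words in the generators of $\MCG(S)$, can
be decided in quasi-linear time.
\end{restate}

Up to logarithmic factors this is the time needed to read the input.
Section~\ref{Sec:Flags} introduces {\em flags}, our encoding of
compression bodies. Section~\ref{Sec:Meridian} gives the algorithm for
recognizing meridians and Section~\ref{Sec:Membership} deduces the
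theorem. Sections~\ref{Sec:FreeByCyclic} and~\ref{Sec:Aut} treat the
other two problems:

\begin{restate}{Thm:FreeByCyclic}
For every $\Phi\in\Aut(F_m)$ the word problem in $F_m\rtimes_\Phi\ZZ$
can be solved in quasi-linear time.
\end{restate}

\begin{restate}{Thm:Aut}
The word problem in $\Aut(F_m)$ can be solved in quasi-quadratic time.
\end{restate}

These two are much easier than the main result, and are assembled from
known tools. I have not been able to make the second of them
subquadratic.

The subroutines come last. Section~\ref{Sec:Linear} handles the
arithmetic, using an idea of Frank and Tardos~\cite{FrankTardos}.
Section~\ref{Sec:Surgery} carries out the surgery and
Section~\ref{Sec:Referee} maintains the tower of compression bodies;
these two sections contain most of what is new. The tower is modelled on
fast lattice reduction~\cite{NSV}. Appendix~\ref{Sec:Signatures} adapts
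a data structure of Mehlhorn, Sundar, and Uhrig~\cite{MSU} to free
groups.

\section{Curves and flags}
\label{Sec:Flags}

All of our algorithms are deterministic, and time is counted in bit
operations on a random access machine. An algorithm is {\em fast} if, on
inputs of bit-size $n$, it takes time $\tO(n)$ and its output has
bit-size $O(n)$. A bounded composition of fast algorithms is fast.

A {\em surface} is closed and oriented, and has no sphere components. It
may be disconnected or empty. Homeomorphisms preserve orientation. The
{\em height} of a surface is the sum of $2g-1$ over its components, where
$g$ is the genus; compare~\cite{BiringerVlamis}. We fix one {\em model}
of each homeomorphism type. A {\em curve} is an essential simple closed
curve, taken up to isotopy, and $\iota$ denotes geometric intersection
number. An object is {\em standard} if it belongs to a finite set which
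is chosen in advance and depends only on the surface.

Call a map {\em piecewise linear} if it is given by finitely many
rational linear maps, selected by the signs of finitely many rational
linear forms. We need the following classical facts. See
\cite[Expos\'es~4 and~6]{FLP} and~\cite{PennerHarer}. On a torus, a
single curve counts as a pants decomposition.
\begin{enumerate}
\item[(a)] There are finitely many {\em test curves} $\delta_j$ so that
a curve $\alpha$ is determined by the integers $\iota(\alpha,\delta_j)$.
\item[(b)] For any fixed pants decomposition, the conversions between
these integers and Dehn--Thurston coordinates are piecewise linear.
Twisting $q$ times about a cuff $\delta$ changes only the twist
coordinate at $\delta$, by $q\cdot\iota(\alpha,\delta)$.
\item[(c)] The Dehn--Thurston coordinates give, piecewise linearly,
weights on a standard train track. The resulting representative of
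$\alpha$ meets the cuffs minimally.
\end{enumerate}
We store a curve as its vector from (a). Its {\em size} is the bit-size
of this vector.

Following Dynnikov~\cite{Dynnikov}, a {\em zipped word} is a product
$T_1^{q_1}\cdots T_k^{q_k}$ of nonzero powers of Dehn twists about
standard curves. Its {\em cost} is $\sum(1+\lfloor\log_2|q_i|\rfloor)$.
The next theorem is essentially in~\cite{BellSchleimer}. We prove it in
Section~\ref{Sec:Surgery}, in the form needed here.

\begin{restate}{Thm:Shorten}
There are fast algorithms for the following tasks.
\begin{enumerate}
\item Given a zipped word $f$ and a curve $\alpha$, compute $f(\alpha)$.
\item Given a curve $\alpha$, find a zipped word $f$ and a standard curve
$\alpha^*$ with $\alpha=f(\alpha^*)$. If $\alpha$ is disjoint and
distinct from a fixed curve $D$, then $\alpha^*$ and the twisting curves
may be taken in the complement of $D$.
\end{enumerate}
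\end{restate}

Since $\iota(\alpha,\beta)=\iota(\alpha^*,f^{-1}(\beta))$, computing
intersection numbers is fast. We record a homeomorphism $f$ of a model
by the matrix $\iota(f(\delta_j),\delta_k)$. Its rows are the curves
$f(\delta_j)$ and its columns are the curves $f^{-1}(\delta_k)$. As
$\iota(f(\alpha),\delta_k)=\iota(\alpha,f^{-1}(\delta_k))$, applying $f$
to a curve is fast. So are composition and inversion. The matrix sees
only the action of $f$ on curves, which is all that we use.

Suppose that $D$ is a curve in $S$. Form $S_D$ by cutting along $D$,
capping with two disks, and discarding any sphere. This lowers the
height. For each standard $D^*$ fix an identification of $S_{D^*}$ with
its model. In general, write $D=f(D^*)$ using Theorem~\ref{Thm:Shorten}
and identify $S_D$ with its model by way of $f^{-1}$. A curve $E$
disjoint from $D$ has an image $\overline{E}$ in $S_D$, possibly trivial.
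We call $\overline E$ the {\em push} of $E$, and call $E$ a {\em lift}
of $\overline E$.

\begin{lemma}
\label{Lem:Push}
There are fast algorithms to push a curve and to find a lift of a curve.
\end{lemma}

\begin{proof}
Using $f$, it suffices to work with $D^*$. To push $E\neq D^*$, write
$E=g(E^*)$ in the complement of $D^*$. Replace $E^*$ and the twisting
curves by their pushes, omit twists about trivial curves, and evaluate.
To lift, write the given curve as $g(E^*)$ in $S_{D^*}$. Replace $E^*$
and the twisting curves by representatives, chosen in advance, which
avoid the caps. Now evaluate in $S$.
\end{proof}

A {\em flag} on $S$ is a sequence $\sF=(D_1,\ldots,D_r)$, possibly
empty, where $D_1$ is a curve in $S$, where $D_2$ is a curve in
$S_{D_1}$, and so on. Thus $r$ is at most the height of $S$. The size of
$\sF$ is the total size of its {\em entries} $D_i$. The surface left
after the last compression is $\bdy\sF$. If $\sG$ is a flag on $\bdy\sF$
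then $\sF\cdot\sG$ denotes the concatenation.

Let $W(\sF)$ be the compression body obtained from $S\times[0,1]$ by
attaching two-handles along the $D_i$ in turn and filling spheres with
balls. It has outer boundary $S$ and inner boundary $\bdy\sF$. A curve
in $S$ is a {\em meridian} of $\sF$ if it is null-homotopic in $W(\sF)$.
By Dehn's Lemma it then bounds a disk. Note that $W(D\cdot\sG)$ is
obtained from $W(\sG)$, and perhaps a ball, by attaching a one-handle.
So van Kampen's Theorem gives:

\begin{lemma}
\label{Lem:VanKampen}
A curve $E$ disjoint from $D$ is a meridian of $D\cdot\sG$ if and only
if $\overline E$ is trivial or is a meridian of $\sG$. \qed
\end{lemma}

Flags $\sF$ and $\sF'$ on $S$ are {\em equivalent} if the identity of
$S$ extends to a homeomorphism $W(\sF)\to W(\sF')$. Its restriction
$\bdy\sF\to\bdy\sF'$ is the {\em transition}. Equivalent flags have the
same meridians. Here are three fast operations on flags.

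{\em Transport.} A homeomorphism $f$ of $S$ induces a homeomorphism
$f_1\colon S_D\to S_{f(D)}$. To compute $f_1$, lift the test curves,
apply $f$, and push. Define $f(D\cdot\sG)=f(D)\cdot f_1(\sG)$. This
recursion computes $f(\sF)$ and the induced map
$\bdy\sF\to\bdy f(\sF)$.

{\em Replacement.} If $\sP$ is equivalent to $\sP'$, with given
transition $t$, then $\sF\cdot\sP\cdot\sQ$ is equivalent to
$\sF\cdot\sP'\cdot t(\sQ)$. Transport computes the new flag and the
transition.

{\em Exchange.} Suppose that $D$ and $E$ are disjoint and distinct. Then
$(D,\overline E)$ and $(E,\overline D)$, with any trivial entry omitted,
are equivalent: both attach two-handles along $D\cup E$. Two uses of
Theorem~\ref{Thm:Shorten} write $(D,E)$ as the image of a standard pair
under a zipped word. Look up the transition for the standard pair and
compose with the maps given by transport.

A transition may be computed through many replacements. It is important
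that its size does not depend on their number.

\begin{lemma}
\label{Lem:Transition}
If $\sF$ and $\sF'$ are equivalent flags of size at most $s$, then any
transition $t$ between them has size $O(s)$.
\end{lemma}

\begin{proof}
Fix metrics on the models. Let $\delta$ be a test curve in $\bdy\sF$.
Lift it repeatedly to obtain a curve $\gamma$ in $S$ of size $O(s)$. By
(c), the length of $\gamma$ is $2^{O(s)}$. As $\gamma$ is homotopic to
$\delta$ in $W(\sF)$, it is homotopic to $t(\delta)$ in $W(\sF')$. Let
$Y$ be the component of $\bdy\sF'$ containing $t(\delta)$.

For a single curve $D$, the manifold $W(D)$ retracts to any chosen
component of $S_D$, with the other components sent to points. Fix such
retractions for the standard curves. Composing gives a retraction
$p\colon W(\sF')\to Y$. Its restriction to $S$ is homotopic to a
composition of boundedly many fixed maps and of zipped words of total
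cost $O(s)$. A zipped word of cost $k$ is represented by a
$2^{O(k)}$-Lipschitz map. So $t(\delta)$, being homotopic in $Y$ to
$p(\gamma)$, has length $2^{O(s)}$. The same bound follows for its
intersection numbers with the test curves.
\end{proof}

\section{The meridian algorithm}
\label{Sec:Meridian}

To make an induction work we ask for more than a verdict. Suppose that
$\alpha$ is not a meridian of $\sF$. A {\em witness list} for
$(\sF,\alpha)$ is a set of curves in $\bdy\sF$, possibly empty, with the
following property: whenever $\alpha$ is a meridian of $\sF\cdot\sG$,
one of the witnesses is a meridian of $\sG$.

\begin{theorem}
\label{Thm:Front}
For each $h$ there is a fast algorithm $\Front(\sF,\alpha)$ that, given
a flag $\sF$ and a curve $\alpha$ on a surface of height $h$, decides
whether $\alpha$ is a meridian of $\sF$. If so, it returns an equivalent
flag beginning with $\alpha$, and the transition. If not, it returns a
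witness list with $O(1)$ members.
\end{theorem}

We first deal with an easy case.

\begin{lemma}
\label{Lem:Adjacent}
Assume Theorem~\ref{Thm:Front} for heights less than $h$. Then it holds
at height $h$ for those inputs where $\alpha$ is disjoint from the first
entry of $\sF$.
\end{lemma}

\begin{proof}
Write $\sF=D\cdot\sH$; we may assume that $\alpha\neq D$. If
$\overline\alpha$ is trivial, exchange $D$ and $\alpha$. Otherwise call
$\Front(\sH,\overline\alpha)$. By Lemma~\ref{Lem:VanKampen} its verdict,
and its witness list if there is one, serve for $(\sF,\alpha)$. If the
verdict is positive, replace $\sH$ by the output and then exchange.
\end{proof}

The general case is divided between two subroutines, the {\em surgeon}
and the {\em referee}. The surgeon sees only $\alpha$ and the referee
sees only $\sF$. They share a curve $D$, the {\em current disk}, and a
zipped word $f$, the {\em frame}. At all times $f^{-1}(D)$ is a standard
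curve known to both. Initially $f$ is the identity. They play a game in
which the surgeon has two kinds of move.
\begin{itemize}
\item A {\em shift} names a zipped word $g$ and changes the frame to
$fg$. Its cost is one more than the cost of $g$.
\item An {\em offer} names a set, possibly empty, of curves $E$ which
are disjoint from $D$ and have $f^{-1}(E)$ standard. Its cost is one.
The referee either {\em accepts} one of them, which becomes the current
disk, or {\em rejects} the offer, which ends the game.
\end{itemize}

\begin{restate}{Thm:Surgeon}
Given a standard curve $D$ and a curve $\alpha$ of size $n$, there is a
surgeon with the following properties, whatever the referee does.
\begin{enumerate}
\item The total cost is $O(n)$ and the running time is $\tO(n)$.
\item The game ends with a rejection or with the current disk disjoint
from $\alpha$.
\item At each offer, if $\alpha$ and the current disk are meridians of
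some flag, then so is one of the offered curves.
\end{enumerate}
\end{restate}

\begin{restate}{Thm:Referee}
Assume Theorem~\ref{Thm:Front} for heights less than $h$. Let $\sF$ be a
flag of size at most $n$, on a surface of height $h$, beginning with the
initial disk. For games of total cost at most $n$ there is a referee,
running in time $\tO(n)$, who accepts a meridian of $\sF$ whenever one
is offered and rejects otherwise. At the end the referee returns an
equivalent flag of size $O(n)$ beginning with the current disk, and the
transition.
\end{restate}

\begin{proof}[Proof of Theorem~\ref{Thm:Front}]
Induct on $h$; at height zero there are no curves. If $\sF$ is empty
then $\{\alpha\}$ is a witness list. Otherwise, after a transport which
we undo at the end, the first entry of $\sF$ is standard. Play the game.
It yields a flag $\sF'$ beginning with the current disk $D$, and a
transition $t\colon\bdy\sF\to\bdy\sF'$. By Lemma~\ref{Lem:Transition}
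the size of $t$ is $O(n)$. If $D$ is disjoint from $\alpha$ then apply
Lemma~\ref{Lem:Adjacent} to $(\sF',\alpha)$ and use $t$ to refer the
output back to $\sF$.

Suppose instead that an offer $\{E_i\}$ was rejected. No $E_i$ is a
meridian of $\sF$. The frame has cost $O(n)$, so the $E_i$ have size
$O(n)$. Lemma~\ref{Lem:Adjacent} gives a witness list for each
$(\sF',E_i)$. If $\alpha$ is a meridian of $\sF\cdot\sG$ then, by
property (3), so is some $E_i$. Taking $\sG$ empty shows that $\alpha$
is not a meridian of $\sF$. In general $\sF\cdot\sG$ is equivalent to
$\sF'\cdot t(\sG)$. So the union of the lists, pulled back by $t$, is a
witness list for $(\sF,\alpha)$.
\end{proof}

\section{Membership problems}
\label{Sec:Membership}

Fix a connected surface $S$.

\begin{theorem}
\label{Thm:Normal}
There is a quasi-linear-time algorithm that, given disjoint curves
$D_1,\ldots,D_k$ and a curve $\alpha$, decides whether $\alpha$ lies in
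the normal closure of the $D_i$ in $\pi_1(S)$.
\end{theorem}

\begin{proof}
After removing repetitions $k$ is bounded. Push the other $D_i$ into
$S_{D_1}$, discard those which become trivial, and repeat. This gives a
flag $\sF$ so that the kernel of $\pi_1(S)\to\pi_1(W(\sF))$ is the
normal closure in question. Call $\Front(\sF,\alpha)$.
\end{proof}

Chambers, Lazarus, de Mesmay, and Parsa~\cite{CLMP} solve this problem
in polynomial time. Unlike us, they allow the genus to vary and $\alpha$
to be non-simple.

\begin{theorem}
\label{Thm:Handlebody}
Membership in $\MCG(V)$, for words in the generators of $\MCG(S)$, can
be decided in quasi-linear time.
\end{theorem}

\begin{proof}
Let $D_1,\ldots,D_g$ bound disjoint disks which cut $V$ into a ball. A
mapping class $\Phi$ extends over $V$ exactly when every $\Phi(D_i)$
bounds a disk; see~\cite[Section~6]{Schleimer}. Rewrite each generator
as a product of Dehn twists. Compute the curves $\Phi(D_i)$ using
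Theorem~\ref{Thm:Shorten} and test them using Theorem~\ref{Thm:Normal}.
\end{proof}

\begin{remark}
The proof also accepts zipped words, in time quasi-linear in their cost.
Running it on both sides of a Heegaard splitting decides whether a
mapping class extends over both handlebodies. Note that no algorithm of
this speed can write $\Phi$ out as a word in generators of $\MCG(V)$,
as that subgroup is exponentially distorted when $g\geq 2$~\cite{HH}.
\end{remark}

\section{Free-by-cyclic groups}
\label{Sec:FreeByCyclic}

For the two word problems we use the following, proved in the appendix.

\begin{restate}{Thm:Signature}
Consider a sequence of $q$ products, inversions, and equality tests in
$F_m$, starting from the identity and the generators. Suppose that every
reduced word produced has length at most $N$ and contains no $P$-th power
of a nonempty word. Given $q$ and $N$, the sequence can be carried out in
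time $O(q\log N\cdot\log^c(qP\log N))$.
\end{restate}

An automorphism is {\em polynomially growing} if, under iteration, the
length of every conjugacy class grows at most polynomially.

\begin{lemma}
\label{Lem:Polynomial}
If $\Phi\in\Aut(F_m)$ is polynomially growing then the word problem in
$F_m\rtimes_\Phi\ZZ$ can be solved in quasi-linear time.
\end{lemma}

\begin{proof}
Let $\{a_i\}$ be a basis. We recall why $|\Phi^k(a_i)|$ is bounded by a
polynomial in $|k|$, for $k\in\ZZ$. By~\cite{BFH} a positive power of
the outer class is represented by a map of a graph sending each edge
$e_i$ to $v_ie_iu_i$, where $u_i$ and $v_i$ are loops in the earlier
edges. This map has a homotopy inverse of the same form, and under both
the edges grow polynomially. If an automorphism $\Psi$ is composed with
conjugation by $w$, then its $k$-th power is composed with conjugation
by $w\Psi(w)\cdots\Psi^{k-1}(w)$. So the bound passes to every
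representative, and thus to $\Phi$.

Now take a word of length $n$. If the stable letter has nonzero exponent
sum then the word is nontrivial. Otherwise it equals a product of at
most $n$ elements $\Phi^k(a_i)^{\pm1}$, where $k$ is the exponent sum of
the stable letter in the corresponding prefix. Since
$\Phi^{k\pm1}(a_i)=\Phi^k(\Phi^{\pm1}(a_i))$, we obtain all of these
elements, and their product, in $O(n)$ operations. Apply
Theorem~\ref{Thm:Signature} with $N$ and $P$ polynomial in $n$.
\end{proof}

\begin{theorem}
\label{Thm:FreeByCyclic}
For every $\Phi\in\Aut(F_m)$ the word problem in $F_m\rtimes_\Phi\ZZ$
can be solved in quasi-linear time.
\end{theorem}

\begin{proof}
The group is hyperbolic relative to finitely many subgroups, each the
mapping torus of a polynomially growing automorphism of a finitely
generated free group. This was announced by Gautero and Lustig and
proved by Ghosh~\cite{Ghosh} and by Dahmani and
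Li~\cite[Theorem~4]{DahmaniLi}. Farb~\cite[Theorem~3.7 and
Section~5]{Farb} shows that if the peripheral subgroups of a relatively
hyperbolic group have word problems solvable in time $O(t(n))$, then the
group has word problem solvable in time $O(t(n)\log n)$. Now apply
Lemma~\ref{Lem:Polynomial}.
\end{proof}

Sisto and Zbinden~\cite{SistoZbinden} give a comparable bound for
three-manifold groups.

\section{Automorphisms of free groups}
\label{Sec:Aut}

\begin{theorem}
\label{Thm:Aut}
The word problem in $\Aut(F_m)$ can be solved in quasi-quadratic time.
\end{theorem}

\begin{proof}
Let $\varphi_1\cdots\varphi_n$ be a word in the Nielsen generators and
set $\Phi_k=\varphi_1\cdots\varphi_k$. As in~\cite{Schleimer}, the
identity $\Phi_k(a_i)=\Phi_{k-1}(\varphi_k(a_i))$ gives all of the
$\Phi_k(a_i)$ in $O(n)$ operations. Their lengths are at most $N=2^n$.
We must test whether $\Phi_n(a_i)=a_i$ for all $i$. By
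Theorem~\ref{Thm:Signature} it suffices to show that we may take
$P=O(n)$.

Suppose that $w=xu^Py$ is reduced, with $u$ nonempty, and that $\varphi$
is a generator. The reduced form of $\varphi^{-1}(u^P)$ is
$zv^Pz^{-1}$, with $v$ nonempty and cyclically reduced. By bounded
cancellation~\cite{Cooper} there is a constant $C$ so that all of this
word, except for at most $C$ letters at each end, survives in the
reduced form of $\varphi^{-1}(w)$. So the latter contains $v^{P-2C}$,
if $P>2C$. Apply $\varphi_1^{-1},\ldots,\varphi_k^{-1}$ in turn to
$\Phi_k(a_i)$. The result is a single letter. Thus every power appearing
in $\Phi_k(a_i)$ has exponent at most $2Ck+1$.
\end{proof}

\begin{remark}
With randomness, or with unit-cost arithmetic on $n$-bit integers, such
a bound follows directly from known methods. The point of
Theorem~\ref{Thm:Aut} is that neither is needed. Our quasi-linear
methods do not apply here because they treat only simple curves.
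\end{remark}

\section{Linear machines}
\label{Sec:Linear}

We now supply the subroutines. Fix a dimension $d$ and a finite set of
rational $d\times d$ matrices. A {\em linear machine} holds a vector
$w\in\QQ^d$. In one {\em step} it multiplies $w$ by a matrix of the
user's choice, from the set, and reports the signs of the coordinates.
The choice may depend on earlier reports and on outside information.

With a few spare coordinates, a linear machine evaluates a fixed
piecewise linear map in $O(1)$ steps. By doubling and halving, it adds
$q$ times one coordinate to another, or performs a long division with
quotient $q$, in $O(\log(2+|q|))$ steps.

\begin{theorem}
\label{Thm:Linear}
Starting from an integer vector of size at most $n$, we can simulate $n$
steps of a linear machine, and compute the final vector, in total time
$\tO(n)$.
\end{theorem}

Truncating $w$ does not work, as a sign may depend on its last bit.
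Instead we use the rounding of Frank and Tardos~\cite{FrankTardos}. We
repeat their proof in order to check the running time.

\begin{lemma}
\label{Lem:FrankTardos}
Given $w\in\ZZ^d$ of size at most $n$, and $1\leq k\leq n$, we can find
in time $\tO(n)$ a vector $w'\in\ZZ^d$ of size $O(k)$ so that $u\cdot w$
and $u\cdot w'$ have the same sign for all $u\in\ZZ^d$ with
$|u|_1\leq 2^k$.
\end{lemma}

\begin{proof}
Induct on the number of nonzero coordinates; if $w=0$ take $w'=0$. Set
$M=2^k$, $\mu=|w|_\infty$, and $\epsilon=(2(d+1)M)^{-(d+1)}$. Consider
the lattice generated by $\ZZ^d\times\{0\}$ and $(w/\mu,\epsilon)$. By
Minkowski's Theorem its shortest nonzero vector has length less than
$1/M$. In fixed dimension a shortest vector can be found in quasi-linear
time~\cite{EisenbrandRote}. So we obtain an integer
$1\leq q\leq1/\epsilon$ and $p\in\ZZ^d$ with
$|qw/\mu-p|_\infty<1/M$.

Set $r=qw-\mu p$, so $|r|_\infty<\mu/M$. If $w_i$ is $0$ or $\pm\mu$
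then $r_i=0$. So $r$ has fewer nonzero coordinates than $w$, and
induction gives $r'$. Since $|u\cdot r|<\mu$, the sign of $u\cdot w$ is
that of $u\cdot p$ when this is nonzero, and is that of $u\cdot r$
otherwise. Take $w'=(M|r'|_\infty+1)p+r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Linear}]
Multiply the matrices by a common denominator. This changes no signs,
and one division at the end undoes it. Let $k$ be a power of two. Here
is a procedure which simulates $k$ steps and returns the product of the
matrices used. If $k=1$, act directly. Otherwise, note that a product of
at most $k/2$ matrices has entries of $O(k)$ bits. Use
Lemma~\ref{Lem:FrankTardos} to find a vector of size $O(k)$ giving the
same reports as $w$ for any $k/2$ steps, and recurse on it. Multiply $w$
by the product returned, round again, and recurse for the other $k/2$
steps. Return the product of the two products.

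Every recursive call receives a vector of size $O(k)$, with a uniform
constant. So the running time satisfies $t(k)\leq2t(k/2)+\tO(k)$.
\end{proof}

\section{The surgeon}
\label{Sec:Surgery}

A {\em track} $\tau$ is a graph embedded in $S$; its vertices are
{\em switches} and its edges are {\em branches}. Through each switch
runs a short transverse arc, its {\em tie}, with at least one branch-end
on each side. Orient the tie, so that the ends on each side are ordered
from left to right. We place no condition on the complementary regions.
The branches have positive integer {\em weights} $w(b)$ which satisfy
the {\em switch relations}: the two sides of a tie have equal total
weight. Replacing each branch $b$ by $w(b)$ parallel strands gives a
multicurve. For us this is always the given connected curve $\alpha$.

A track may be {\em marked} by a simple closed curve $D$ which meets it
only at switches and runs along their ties. Those switches are also
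called marked. There are two basic moves.
\begin{itemize}
\item To {\em cut} at a gap between consecutive ends on one side of a
tie, look at the same position, counted in strands, on the other side.
If this lies inside an end of a branch $b$, replace $b$ by parallel
branches $b'$ and $b''$, with $w(b')+w(b'')=w(b)$, so as to open a gap
there. Now divide the switch in two.
\item To {\em erase} an unmarked switch having just two ends, of
different branches, merge those branches.
\end{itemize}
Neither move increases the number of branches minus the number of
switches. The number of switches will stay bounded, so the number of
branches is always at most a constant $K$.

\subsection*{A potential}

Agol, Hass, and Thurston~\cite{AHT} measure progress by a sum of
logarithms of weights. A cut can increase that sum by a great deal, so
we need a substitute. Let $L(\tau)$ be the rational vector space spanned
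by the branches, modulo the switch relations. So $w$ is a linear
functional on $L(\tau)$. For $i\in\ZZ$ let $d(i)$ be the dimension of
the quotient of $L(\tau)$ by the branches of weight at most $2^i$.
Define
$$\Lambda=\sum_{i\geq-1}d(i).$$
If the weights have size $O(n)$ then $\Lambda=O(n)$. Call $i$ a
{\em jump} if $d(i)<d(i-1)$. There are at most $K$ jumps, all
non-negative.

\begin{claim}
\label{Clm:Monotone}
Neither move increases any $d(i)$.
\end{claim}

\begin{proof}
Erasing changes neither $L$ nor the classes and weights of branches.
A cut gives a map $L(\tau)\to L(\tau')$ sending $b$ to $b'+b''$ and
fixing the other branches. It is onto, because the relation at one of
the new switches expresses $b'$ in terms of images of old branches. It
takes a branch of weight at most $2^i$ to a sum of such branches. So it
induces a surjection of the quotients.
\end{proof}

\begin{claim}
\label{Clm:Jump}
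There is a constant $\kappa$ so that, for every branch $b$, some jump
lies within $\kappa$ of $i=\lceil\log_2w(b)\rceil$.
\end{claim}

\begin{proof}
If $d(i-\kappa)=d(i)$ then $b$ is a linear combination, in $L(\tau)$, of
branches of weight at most $2^{i-\kappa}$. There are only finitely many
systems of switch relations, so the coefficients may be taken bounded by
a constant $C$. Applying $w$ gives $2^{i-1}<w(b)\leq KC2^{i-\kappa}$.
This fails for large $\kappa$.
\end{proof}

\subsection*{Clearing}

To {\em clear} an unmarked switch $v$ we use Rauzy induction. While $v$
has more than two ends, let $a$ and $b$ be the branches of the rightmost
ends on its two sides, with $w(a)\leq w(b)$. These are distinct, as
$\alpha$ is connected. The switch relation shows that there is another
end on the side of $a$. Cut at the gap next to $a$ and erase the new
switch on the right. Call this a {\em step}. When $v$ has only two ends
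erase it, unless $\tau$ is a single loop.

If $w(a)=w(b)$ the step is a {\em draw}, and it lowers the number of
branches. Otherwise $b$ {\em beats} $a$: the weight of $b$ drops by
$w(a)$, and the end of $a$ slides along $b$ to the other end of $b$. All
branches keep their names. A {\em run} is a maximal sequence of
consecutive steps with the same winner $b$.

If the other end of $b$ is not on the losing side of $v$, then each step
of the run removes an end from that side. So the run has bounded length.
Otherwise the $k$ ends to the right of that other end, of total weight
$s$, are permuted cyclically. Call $k$ such steps a {\em turn}. A turn
lowers $w(b)$ by $s$, and changes the marked track by a Dehn twist about
a curve parallel to the loop $b$. We perform all $q$ complete turns of a
run at once, finding $q$ by division. Fewer than $k$ steps remain. We
{\em charge} the run $1+\log_2(1+q)$, and we charge one for each draw
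and for the final erasure.

\begin{claim}
\label{Clm:Clear}
If clearing a switch lowers $\Lambda$ by $\Delta$, then its total charge
is $O(1+\Delta)$.
\end{claim}

\begin{proof}
There are at most $K$ draws, so consider a stretch without any. A
{\em scale} is a pair $(b,\lceil\log_2w(b)\rceil)$ which occurs during
the stretch. If $i$ is ever a jump, then either it is a jump at the
start, or one of $d(i)$ and $d(i-1)$ changes. By
Claim~\ref{Clm:Monotone} there are at most $K+2\Delta$ such $i$. By
Claim~\ref{Clm:Jump} there are $O(1+\Delta)$ scales. Note that weights
never increase during the stretch.

In a run with $q\geq1$ turns, $w(b)$ takes the values $x+js$ for
$j=q,\ldots,0$, where $0<x\leq s$. So the run reaches at least
$\log_2q-O(1)$ new scales.

It remains to count the runs. We show that during any $K+1$ consecutive
runs some weight is at least halved, giving a new scale. Suppose not.
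Let $w_0$ be the weights at the start and let $b_1,\ldots,b_{K+1}$ be
the winners. Each $b_{j+1}$ begins its run by beating $b_j$. Some branch
appears twice in the list, so there is a $j$ with
$w_0(b_{j+1})\leq w_0(b_j)$. On beating $b_j$, the branch $b_{j+1}$
loses more than $w_0(b_j)/2\geq w_0(b_{j+1})/2$. This is a
contradiction.
\end{proof}

Here is how the moves are implemented. Finitely many Dehn twists
generate a finite index subgroup of the mapping class group. Under this
subgroup, marked tracks with at most $K$ branches fall into finitely
many orbits. Choose a standard representative of each. We store the
marked track as $f(\tau^*,D^*)$, with $(\tau^*,D^*)$ standard and $f$ a
zipped word, and we keep the weights in a linear machine. A basic move
multiplies $f$ on the right by a word from a finite table. The $q$ turns
of a run multiply it by one power of a twist. So moves of total charge
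$c$ use $O(c)$ steps of the machine and add $O(c)$ to the cost of $f$.

\begin{theorem}
\label{Thm:Shorten}
There are fast algorithms for the following tasks.
\begin{enumerate}
\item Given a zipped word $f$ and a curve $\alpha$, compute $f(\alpha)$.
\item Given a curve $\alpha$, find a zipped word $f$ and a standard curve
$\alpha^*$ with $\alpha=f(\alpha^*)$. If $\alpha$ is disjoint and
distinct from a fixed curve $D$, then $\alpha^*$ and the twisting curves
may be taken in the complement of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
To apply $T^q$, convert to Dehn--Thurston coordinates having the
twisting curve as a cuff, change the twist coordinate, and convert back.
This takes $O(1+\log|q|)$ steps of a linear machine. So
Theorem~\ref{Thm:Linear} gives (1).

For (2), start with the track from fact (c), delete the branches of
weight zero, and clear switches until a single loop remains. By
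Claim~\ref{Clm:Clear} the total charge is $O(n)$. In the relative case
choose a pants decomposition containing $D$. The track then misses $D$,
and we take orbits under twists in the complement of $D$.
\end{proof}

\subsection*{Surgery}

Surgery along waves is classical; Masur and Minsky~\cite{MasurMinsky}
relate it to train tracks. We must halve the intersection number while
keeping the track small.

Suppose that $\tau$ is marked by an essential curve $D$, that every
switch is marked, and that $\alpha$ and $D$ meet minimally. So the arcs
of $\alpha-D$ are the strands of the branches. Such an arc $a$ is
{\em returning} if both of its ends are on the same side of $D$. Let $J$
be one of the two open arcs of $D-\bdy a$. As $S$ is orientable, one
side of $a$ faces $J$ at both ends. The pair $(a,J)$ is a
{\em candidate} if the region of $S-(\alpha\cup D)$ on that side of $a$
is not a rectangle. In this case $a$ is an outermost strand of its
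branch, so the candidates can be listed from $(\tau,D)$ alone. The
{\em curve} of the candidate is $a\cup J$, with $a$ pushed slightly to
the side facing $J$.

\begin{claim}
\label{Clm:Minimal}
The curve $E$ of a candidate $(a,J)$ is essential, can be isotoped off
$D$, and meets $\alpha$ minimally, in the set $\alpha\cap J$.
\end{claim}

\begin{proof}
By minimality:
\begin{itemize}
\item[$(*)$] no subarc of $\alpha$ is homotopic, relative to its two
endpoints, to a subarc of $D$.
\end{itemize}
So $E$ is essential. As $a$ is returning, $E$ can be pushed off $D$.
Suppose that $E$ and $\alpha$ bound a bigon whose interior misses both.
By $(*)$ its side in $E$ does not lie in $J$, and so contains the pushed
copy of $a$. Consider the thin strip between $a$ and this copy.

If the bigon contains the strip then $a$ lies in the other side of the
bigon. The subarc of $D$ from a corner of the bigon to the adjacent
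endpoint of $a$ now violates $(*)$. If not, then the union of the bigon
and the strip is a disk bounded by $a$, another subarc of $\alpha$, and
two subarcs of $J$. By $(*)$ the curve $D$ does not enter this disk. So
it is a rectangle of $S-(\alpha\cup D)$, contrary to the definition of
a candidate.
\end{proof}

\begin{claim}
\label{Clm:Wave}
Suppose that $\alpha$ meets $D$ and that both are meridians of a flag
$\sG$. Then there are candidates $(a_1,J_1)$ and $(a_2,J_2)$ whose
curves are meridians of $\sG$, and two points of $D$ which separate
$J_1$ from $J_2$.
\end{claim}

\begin{proof}
Lift a disk bounded by $D$ to the universal cover of the component of
$W(\sG)$ containing it. The lifts are dual to a tree. The curve $\alpha$
lifts to a closed loop, giving a closed edge path in the tree. This path
must backtrack. So some arc $a$ of $\alpha-D$ lifts to an arc with both
ends on the same side of one lifted disk. Thus $a$ is returning, and
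$a\cup J$ is null-homotopic for both arcs $J$ of $D-\bdy a$.

If $(a,J)$ is not a candidate, replace $a$ by the opposite side of the
rectangle and shrink $J$ accordingly. This does not change the isotopy
class of $a\cup J$. Repeating, on each side, gives the two candidates.
\end{proof}

Let $c$ be the number of switches. Let $c(J)$ count those components of
the intersection of $J$ with the ties that meet $\alpha$. Then
$c(J)\leq c+1$. The candidates of Claim~\ref{Clm:Wave} satisfy
\begin{equation}
\label{Eqn:Halve}
|\alpha\cap J_1|+|\alpha\cap J_2|\leq|\alpha\cap D|
\quad\text{and}\quad c(J_1)+c(J_2)\leq c+2.
\end{equation}

\begin{theorem}
\label{Thm:Surgeon}
Given a standard curve $D$ and a curve $\alpha$ of size $n$, there is a
surgeon with the following properties, whatever the referee does.
\begin{enumerate}
\item The total cost is $O(n)$ and the running time is $\tO(n)$.
\item The game ends with a rejection or with the current disk disjoint
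from $\alpha$.
\item At each offer, if $\alpha$ and the current disk are meridians of
some flag, then so is one of the offered curves.
\end{enumerate}
\end{theorem}

\begin{proof}
The surgeon stops as soon as the current disk misses $\alpha$. To begin,
use fact (c), with $D$ as a cuff, to find a track for $\alpha$ marked by
$D$. Gather the crossings with $D$ into one switch. Now repeat the
following round.
\begin{itemize}
\item Clear all unmarked switches.
\item If $c\leq2$, offer the curves of all candidates with
$|\alpha\cap J|\leq|\alpha\cap D|/2$. If $c=3$, offer the curves of all
candidates with $c(J)\leq2$.
\item Suppose that the curve $E$ of $(a,J)$ is accepted. At each end of
the branch containing $a$, cut at the adjacent gap facing $J$, if there
is one. Now $E$ runs along $c(J)$ ties and is otherwise disjoint from
the track. Mark the track by $E$ in place of $D$.
\end{itemize}
The word $f$ of the implementation serves as the frame, and each change
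to it is announced as a shift. The third item is treated as a single
move from the finite table.

Claim~\ref{Clm:Minimal} shows that the current disk is always essential
and meets $\alpha$ minimally. The rule for offers keeps $c\leq3$.
Property (2) is clear, and (3) follows from Claim~\ref{Clm:Wave}
and~\eqref{Eqn:Halve}. The number $|\alpha\cap D|$ never increases, and
it is halved in at least one of any two consecutive rounds. So there are
$O(n)$ rounds, each with boundedly many clearings. The potential starts
at $O(n)$ and never increases. By Claim~\ref{Clm:Clear} the total charge
is $O(n)$. Theorem~\ref{Thm:Linear} now gives (1).
\end{proof}

\section{The referee}
\label{Sec:Referee}

A referee who applies Lemma~\ref{Lem:Adjacent} at every offer meets two
difficulties. Each call reads the whole flag, and each call may multiply
its size by a constant. A tower of flags deals with the first. For the
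second we alter a flag only in such a way that new entries are computed
from shallower ones.

\begin{theorem}
\label{Thm:Referee}
Assume Theorem~\ref{Thm:Front} for heights less than $h$. Let $\sF$ be a
flag of size at most $n$, on a surface of height $h$, beginning with the
initial disk. For games of total cost at most $n$ there is a referee,
running in time $\tO(n)$, who accepts a meridian of $\sF$ whenever one
is offered and rejects otherwise. At the end the referee returns an
equivalent flag of size $O(n)$ beginning with the current disk, and the
transition.
\end{theorem}

The proof occupies the rest of this section.

\subsection*{Promoting}

Suppose that $\sH$ is a flag on a surface of height less than $h$, and
that $\gamma$ is a meridian of $\sH$. The procedure
$\Promote(\sH,\gamma)$ changes $\sH$, by replacements, into an
equivalent flag beginning with $\gamma$. We call $\gamma$ its
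{\em target}.
\begin{enumerate}
\item[(P1)] Let $\sP$ be the prefix of $\sH$ of length one.
\item[(P2)] Call $\Front(\sP,\gamma)$. If $\gamma$ is a meridian of
$\sP$, replace $\sP$ by the output and stop.
\item[(P3)] Otherwise write $\sH=\sP\cdot\sQ$. Some witness $\gamma'$ is
a meridian of $\sQ$. Find it by calling $\Front$ on $\sQ$, keeping only
the verdicts. Call $\Promote(\sQ,\gamma')$. The entry after $\sP$ is now
$\gamma'$. Extend $\sP$ to include it and return to (P2).
\end{enumerate}
Flags have length at most $h$ and each recursive call lowers the height.
So $\Promote$ consists of boundedly many fast operations.

\subsection*{The tower}

Fix an integer $\beta\geq2$, to be chosen below, and set
$B_\ell=\beta^\ell$. Let $L$ be least with $B_L>n$. The {\em clock} is
the total cost of the moves made so far. An {\em $\ell$-epoch} ends, and
the next begins, after each move during which the clock reaches or
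passes a new multiple of $B_\ell$. So each move is a $0$-epoch, and the
whole game lies in one $L$-epoch. When an $\ell$-epoch ends so do the
epochs of all lower levels.

The referee keeps flags $\sF_0,\ldots,\sF_L$ on $S$ with the following
properties.
\begin{itemize}
\item $\sF_0$ begins with the current disk.
\item For $\ell<L$, the flag $\sF_\ell$ is equivalent to a specified
prefix of $\sF_{\ell+1}$.
\item $\sF_L$ is equivalent to $\sF$.
\end{itemize}
Each level stores the transition for its equivalence, and updates it by
composition after every replacement. Initially $\sF_L=\sF$ and the other
flags equal $(D)$. To {\em commit} level $\ell$ is to replace the
specified prefix of $\sF_{\ell+1}$ by $\sF_\ell$.

An offer is handled as follows.
\begin{enumerate}
\item[(R1)] For $\ell=0,1,\ldots,L$: if $\ell>0$ commit level $\ell-1$,
so that $\sF_\ell$ begins with the current disk. Use
Lemma~\ref{Lem:Adjacent} to test whether some offered curve is a
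meridian of $\sF_\ell$, keeping only the verdicts. Stop at the first
level $k$ where some curve $E$ passes. If there is no such level,
reject.
\item[(R2)] For $\ell=k-1,\ldots,0$, repeat the following while $E$ is
not a meridian of $\sF_\ell$. We have $\sF_{\ell+1}=\sF_\ell\cdot\sH$,
and $E$ is a meridian of this flag. Lemma~\ref{Lem:Adjacent} gives a
witness list for $(\sF_\ell,E)$. Use the verdicts of $\Front$ to find a
witness $\gamma$ which is a meridian of $\sH$. Call
$\Promote(\sH,\gamma)$ and append $\gamma$ to $\sF_\ell$. The longer
flag is again a prefix of $\sF_{\ell+1}$, and becomes the specified one.
\item[(R3)] Use Lemma~\ref{Lem:Adjacent} to replace $\sF_0$ by an
equivalent flag beginning with $E$. Accept $E$.
\end{enumerate}
A shift does not itself alter the flags. After any move, let $\ell$ be
the highest level whose epoch has ended. Commit the levels
$0,\ldots,\ell$, in order, and then {\em reset} each of
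$\sF_0,\ldots,\sF_\ell$ to be the current disk alone. When the game is
over, commit the levels $0,\ldots,L-1$ and return $\sF_L$ with its
transition.

The three properties are preserved throughout. They imply that every
meridian of any $\sF_\ell$ is a meridian of $\sF$. A rejection occurs
only after testing $\sF_L$. So the referee's answers are correct.

To keep the data small each level has its own coordinates. Let $f_\ell$
be the frame at the start of the current $\ell$-epoch. Level $\ell$
stores $f_\ell^{-1}(\sF_\ell)$. All operations on $\sF_\ell$ are carried
out, and its size is measured, in these coordinates. Note that $f_L$ is
the identity. Data is passed from level $\ell$ to level $\ell+1$ by
transport along $f_{\ell+1}^{-1}f_\ell$. This is a product of shifts made
within one $(\ell+1)$-epoch, and has cost less than $B_{\ell+1}$.
Similarly, an offered curve has size $O(B_\ell)$ at level $\ell$. The
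commits at the end of an epoch are made before the $f_\ell$ are updated.

\subsection*{Size}

\begin{claim}
\label{Clm:Size}
There is a constant $A$, independent of $\beta$, so that if
$\beta\geq A$ then $\sF_\ell$ always has size at most $AB_\ell$.
\end{claim}

\begin{proof}
No implied constant in this proof depends on $A$, $\beta$, or $\ell$.
Induct on $\ell$. During a $0$-epoch, the flag $\sF_0$ is built from two
standard curves by boundedly many fast operations; higher levels only
select among the witnesses. So its size is bounded.

Suppose that $\ell>0$, fix an $\ell$-epoch, and set $B=B_\ell$. By
induction $\sF_{\ell-1}$ always has size at most $AB_{\ell-1}\leq B$. So
it has size $O(B)$ in the coordinates of level $\ell$. The same holds
for each target which (R2) passes up from level $\ell-1$, since it
becomes an entry of $\sF_{\ell-1}$.

The {\em depth} of a curve is $h$ minus the height of the surface
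containing it. Depth strictly increases along a flag. Consider all
curves that occur, at any moment of the epoch, as an entry of
$\sF_\ell$ or as the target of a call of $\Promote$ acting on
$\sF_\ell$. Suppose that those of depth less than $d$ have size at most
$aB$, with $a\geq1$. We show that those of depth $d$ have size $O(aB)$.
Such a curve first appears in one of four ways.
\begin{itemize}
\item It is present at the start of the epoch, or it comes from level
$\ell-1$ as a committed entry or as a target. Then it has size $O(B)$.
\item It is appended to $\sF_\ell$ in (R2). Then it is a witness for
$(\sF_\ell,E)$, and all entries of $\sF_\ell$ have depth less than $d$.
\item It is a target $\gamma'$ in (P3). Then it is a witness for
$(\sP,\gamma)$, and $\gamma$ and the entries of $\sP$ have depth less
than $d$.
\item It is an entry of the output in (P2). The first such entry is the
target $\gamma$, which is covered by the cases above. For any other
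entry, $\gamma$ and the first entry of $\sP$ have depth less than $d$.
The remaining entries of $\sP$ are witnesses, computed from these two
curves by boundedly many fast operations. Hence so is the output.
\end{itemize}
In every case the new curve has size $O(aB)$.

Afterwards, until it is discarded, an entry changes only when a segment
before it is replaced. This preserves its depth. However often this
happens, the entry is the image of its original value under a transition
from its original prefix to its present prefix. All entries of both
prefixes have depth less than $d$. By Lemma~\ref{Lem:Transition} the
transition has size $O(aB)$. So the entry still has size $O(aB)$.

There are at most $h$ depths. Starting with $d=0$ and $a=1$, we find
that $\sF_\ell$ has size at most $CB$, with $C$ independent of $A$,
$\beta$, and $\ell$. Take $A$ larger than both $C$ and the bound at
level zero.
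\end{proof}

\subsection*{Time}

Fix $\beta\geq A$. The transition stored at level $\ell$ joins two values
taken by $\sF_\ell$ during one epoch. By Claim~\ref{Clm:Size} and
Lemma~\ref{Lem:Transition} it has size $O(B_\ell)$. Since $\beta$ is a
constant, every operation involving levels $\ell$ and $\ell+1$ takes
time $\tO(B_\ell)$. There are $O(n/B_\ell)$ epochs at level $\ell$. So
the commits and resets at the ends of epochs take time $\tO(n)$ per
level.

An offer for which (R1) stops at level $k$ takes time $\tO(B_k)$. There
are at most $n$ offers with $k=0$. If $k>0$ then (R2) appends at least
one entry to $\sF_{k-1}$, and so lowers the height of $\bdy\sF_{k-1}$.
Replacements do not change this height. Thus there are at most $h$ such
offers in each $(k-1)$-epoch. Together they take time
$O(n/B_{k-1})\cdot\tO(B_k)=\tO(n)$.

There are $O(\log n)$ levels. A rejection, and the final commits, occur
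at most once and take time $\tO(n)$. Finally, the output has size at
most $AB_L=O(n)$. This proves Theorem~\ref{Thm:Referee}. \qed

\appendix
\section{On signatures}
\label{Sec:Signatures}

We use the signatures of Mehlhorn, Sundar, and Uhrig~\cite{MSU}. The
only change is that we never store a length or a position, as these
require $\log N$ bits.

\begin{theorem}
\label{Thm:Signature}
Consider a sequence of $q$ products, inversions, and equality tests in
$F_m$, starting from the identity and the generators. Suppose that every
reduced word produced has length at most $N$ and contains no $P$-th power
of a nonempty word. Given $q$ and $N$, the sequence can be carried out in
time $O(q\log N\cdot\log^c(qP\log N))$.
\end{theorem}

\begin{proof}
Consider strings over $\{1,\ldots,M\}$ in which adjacent symbols differ.
Deterministic coin tossing~\cite{ColeVishkin,MSU} divides every such
string into {\em blocks} of bounded length, with all but the first and
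last having length at least two. Whether a given place is a block
boundary is computed, in time polynomial in $\log M$, from the nearest
$R=O(\log M)$ symbols on each side, or all of them if there are fewer.

For a word $w$ set $w_0=w$. Form $w_{j+1}$ from $w_j$ by replacing each
maximal run $a^k$, if $j$ is even, or each block, if $j$ is odd, by its
{\em name}. Names are integers, issued on first use and kept in a
balanced search tree. A name records its level and the run or block it
stands for. Note that $k<P$. The symbols of the $w_j$ are the nodes of
a forest whose leaves spell $w$. For a suitable $H=O(\log N)$ the string
$w_H$ has length at most two. This is the {\em signature} of $w$. Two
words are equal exactly when their signatures are.

The forest depends only locally on the word. Given $x$, set $p_0=x$.
Form $p_{j+1}$ by discarding the end of $p_j$ and naming the rest. For
even $j$ we discard the last run. For odd $j$ we discard everything
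after the last block boundary that is at least $R$ symbols from the end,
or everything if there is no such boundary. Symmetrically, define $s_j$
from a word $y$ by discarding beginnings. By induction
$$(xy)_j=p_j\cdot m_j\cdot s_j,$$
where $m_0$ is empty and $m_{j+1}$ is obtained by naming $m_j$ together
with the two discarded pieces. So $|m_{j+1}|\leq|m_j|+2$ for even $j$,
and $|m_{j+1}|\leq|m_j|/2+O(R)$ for odd $j$. Thus $|m_j|=O(R)$.

{\em Cancelling.} Let $x$ be the longest common prefix of $u$ and $v$.
Keep two stacks of powers of names, initially holding the signatures. If
the top names agree, remove the smaller power from both stacks. If not,
expand one copy of a top name of highest level. Stop when a stack is
empty or the tops are distinct letters.

The nodes of the strings $p_j$, for $x$, are common to both forests. We
claim that none is ever expanded. For consider the first that is. At
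that moment the other stack shows its twin or a proper ancestor of its
twin. In the first case we would cancel, and in the second we would
expand the ancestor. So an expanded node of level $j$ lies in $m_j$, for
$u$ or for $v$, or else begins just after $x$. Hence there are $O(HR)$
expansions. Each creates boundedly many stack entries, and each
cancellation deletes at least one. So in $O(HR)$ steps we find, in each
forest, the path from the top to the place where $x$ ends. Common
suffixes are treated symmetrically.

{\em Splicing.} Suppose that $x$ is a prefix of $u$ and $y$ is a suffix
of $v$, each given by such a path. Descend the paths and list, at every
level, the nearest $CR$ runs on each side, for a large constant $C$.
Each list is obtained from the one above it in $O(R)$ steps. The string
$p_j$ ends within $O(R)$ symbols of the path in $u$, and similarly for
$s_j$ and $v$. So the lists contain the discarded pieces and the $R$
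symbols beyond them. We can therefore compute $m_1,\ldots,m_H$ in turn,
and so the signature of $xy$, in $O(HR)$ steps.

Store each group element as the signatures of its reduced word and of
the inverse of that word. Inversions and equality tests are immediate.
To multiply $u$ by $v$, cancel the common prefix of $u^{-1}$ and $v$,
and also the common suffix of $u$ and $v^{-1}$. This locates the
surviving parts of all four words. Two splices give the signatures of
the product and of its inverse. In total we take $O(qHR)$ steps and
issue $O(qHR)$ names, so a suitable $M=O((qH)^2)$ suffices. Each step
takes time polynomial in $\log(MP)$.
\end{proof}

\end{document}
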